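# A short proof of Hashizume's reduction of non-vanishing to smooth varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashizume proved that non-vanishing for smooth projective varieties of dimension $n$ implies non-vanishing and the existence of log minimal models for projective log canonical pairs of dimension at most $n$. We give a short proof of the full theorem, with real boundaries. The new step corrects a Mori fibre space by one extraction and one minimal model program of Fano type. It removes the minimal model conjecture from the induction.

## 1. Introduction

We work over $\mathbb C$. Call an $\mathbb R$-divisor *$\mathbb R$-effective* if it is $\mathbb R$-linearly equivalent to an effective $\mathbb R$-divisor.

**Theorem 1** (Hashizume [Ha, Theorem 1.4]). *Assume that on every smooth projective variety of dimension $n$ with pseudo-effective canonical divisor, the canonical divisor is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor. Let $(X,\Delta)$ be a projective log canonical pair of dimension at most $n$, where $\Delta$ is an $\mathbb R$-divisor and $K_X+\Delta$ is pseudo-effective. Then:*

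1. *$K_X+\Delta$ is $\mathbb R$-effective;*
2. *$(X,\Delta)$ has a log minimal model.*

### Previous proofs

Birkar [Bi11] had already shown that log canonical non-vanishing implies the existence of log minimal models, so the problem is to prove (1).

Demailly–Hacon–Păun [DHP, §8] and Gongyo [Go] proved (1) assuming abundance in lower dimensions and the ACC statements later established in [HMX]. They lower $\Delta$ to a pseudo-effective threshold. They then construct a birational contraction $X\dashrightarrow X'$ and a Mori fibre space $X'\to Z$ on whose fibres $K_{X'}+\Delta'$ is trivial. The difficulty is that $X\dashrightarrow X'$ is not known to be $(K_X+\Delta)$-non-positive, so one cannot simply carry effectivity back from $X'$ to $X$. This is pointed out in [Go, Remark 3.4] and again in [LM, §3].

I know of two ways around this difficulty that do not assume the abundance conjecture. Both need the existence of log minimal models in lower dimensions.

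* Hashizume [Ha] first constructs a log minimal model of the threshold pair, in two cases of six steps each. He uses an infinite sequence of auxiliary minimal models, Nakayama's $\sigma$-decomposition, Birkar's existence and termination theorems for log canonical pairs, and bounds on lengths of extremal rays.
* Lazić–Meng [LM, §3] prove non-vanishing for uniruled pairs. They quote Theorem 1 in lower dimensions, but their argument can be read as an inductive step for it, and it is the shortest such argument I know. It uses the termination results of Lazić–Tsakanikas [LT] for pairs with a weak Zariski decomposition, abundance in numerical dimension zero, and bounds on lengths of extremal rays.

### What is new

We resolve the difficulty directly and unconditionally in Proposition 2. We extract over $X'$ exactly those divisors whose log discrepancy has dropped. Because it has dropped, it is less than $1$. The extraction is therefore still of Fano type over $Z$, and the minimal model program we need exists by [BCHM].

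With this proposition, Gongyo's outline goes through without the abundance assumption, and none of the tools listed in the two items above is invoked. The induction involves statement (1) alone. Its inputs are [BCHM], the ACC theorems, adjunction and the klt canonical bundle formula, all of which the earlier proofs also use. Birkar's theorem is applied once, after (1) is proved, to obtain (2).

The construction of the Mori fibre space and the final descent in §4 follow [DHP] and [Go]. The product with an abelian variety in §5 is from [Ha]. These steps are proved again here. That suitable extractions preserve Fano type is familiar from the theory of complements [PS], [Bi19].

## 2. Conventions and quoted results

Varieties are normal and projective, except in the proof of Theorem 1(2). Divisors have real coefficients, and boundaries of pairs are effective. We write $a(E,X,\Delta)$ for the **log** discrepancy. Thus $a(E,X,\Delta)=1-\operatorname{coeff}_E\Delta\le 1$ when $E$ is a prime divisor on $X$.

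A *contraction* is a surjective morphism with connected fibres. A *birational contraction* is a birational map whose inverse contracts no divisor. Log minimal models are those of [Bi11, Definition 2.1]; they are in particular log minimal models in the sense of [Ha].

We use the following published results.

**(A) Minimal model program** [BCHM]. Let $(X,\Theta)$ be a $\mathbb Q$-factorial klt pair.

* **(A1)** If $K_X+\Theta$ is not pseudo-effective, some $(K_X+\Theta)$-MMP ends with a Mori fibre space (Corollary 1.3.3).
* **(A2)** Let $\mathcal E$ be a finite set of exceptional divisors over $X$ with $a(E,X,\Theta)<1$. Then there is a birational morphism $X_0\to X$, with $X_0$ $\mathbb Q$-factorial, whose exceptional divisors are exactly the members of $\mathcal E$ (Corollary 1.4.3).
* **(A3)** Let $X\to Z$ be a contraction such that $-(K_X+\Theta)$ is nef and big over $Z$. One says that $X$ is *of Fano type* over $Z$. Then for every pseudo-effective divisor $D$, some $D$-MMP over $Z$ ends with a model on which the transform of $D$ is semiample over $Z$.

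Statement (A3) is the usual consequence of Corollaries 1.4.2 and 3.9.2 of [BCHM]: for small $s>0$ one has $sD\sim_{\mathbb R,Z}K_X+\Psi$, with $(X,\Psi)$ klt and $\Psi$ big over $Z$.

**(B) ACC** [HMX, Theorems 1.1 and 1.5]. Fix $d$ and a set $I\subset[0,1]$ satisfying the descending chain condition. Consider lc pairs $(X,B)$ of dimension at most $d$ with coefficients in $I$.

* **(B1)** The log canonical thresholds $\operatorname{lct}(X,B;S)$, with $S\ne0$ reduced and $\mathbb Q$-Cartier, satisfy the ascending chain condition.
* **(B2)** Only finitely many coefficients occur in those pairs for which $K_X+B\equiv0$.

**(C) Canonical bundle formula** [Am, Theorem 4.1], [FG, Theorem 3.1]. Let $(V,\Delta_V)$ be klt and let $h\colon V\to Y$ be a contraction with $K_V+\Delta_V\sim_{\mathbb R,Y}0$. Then $K_V+\Delta_V\sim_{\mathbb R}h^*(K_Y+\Delta_Y)$ for some klt pair $(Y,\Delta_Y)$.

**(D) Adjunction** [Ko, §4.1]. Let $(V,\Delta_V)$ be lc and let $T$ be the normalisation of a component of $\Delta_V$ of coefficient $1$. Then $(K_V+\Delta_V)|_T\sim_{\mathbb R}K_T+\Delta_T$ for some lc pair $(T,\Delta_T)$.

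We also use the negativity lemma [KM, Lemma 3.39] and three elementary facts. Pseudo-effectivity is preserved by pushforward along a birational contraction to a $\mathbb Q$-factorial variety. A pseudo-effective divisor has non-negative degree on a covering family of curves. The third fact is:

**(E)** If $h\colon T\to Y$ is surjective and $L$ is $\mathbb R$-Cartier on $Y$, then $L$ is $\mathbb R$-effective (respectively, pseudo-effective) if and only if $h^*L$ is.

For the non-trivial direction of (E), cut $T$ by very general hyperplanes until $h$ is generically finite, and push forward. Principal divisors push forward to principal divisors, and $h_*h^*L=(\deg h)L$. In the pseudo-effective case, apply this to $h^*L+\frac1kA$ with $A$ ample and let $k\to\infty$.

## 3. Correcting a Mori fibre space

**Proposition 2.** *Let $q\colon W\to X'$ be a birational morphism and $f\colon X'\to Z$ a contraction with $\dim Z<\dim X'$. Let $(W,\Delta_W)$ be an lc pair with $K_W+\Delta_W$ pseudo-effective, and put $\Delta'=q_*\Delta_W$. Assume that*

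* *$X'$ is $\mathbb Q$-factorial and klt, and $-K_{X'}$ is ample over $Z$;*
* *$(X',\Delta')$ is lc, and $K_{X'}+\Delta'\equiv_Z0$.*

*Then there is a birational contraction $W\dashrightarrow V$ over $Z$, with $V$ $\mathbb Q$-factorial, such that the following hold, where $\Delta_V$ is the pushforward of $\Delta_W$.*

*(a) $K_V+\Delta_V$ is semiample over $Z$.*

*(b) The induced map $V\dashrightarrow X'$ is an isomorphism over a dense open subset of $Z$.*

*(c) $\alpha^*(K_W+\Delta_W)\ge\beta^*(K_V+\Delta_V)$ for every common resolution $\alpha\colon U\to W$, $\beta\colon U\to V$.*

*Proof.* **The extraction.** Let $\mathcal E$ be the set of prime divisors $E$ on $W$ with
$$a(E,X',\Delta')<a(E,W,\Delta_W).$$
These divisors are $q$-exceptional, so there are finitely many. They satisfy $a(E,X',\Delta')<1$. Choose $0<t<1$ so small that $a(E,X',(1-t)\Delta')<1$ for all $E\in\mathcal E$. The pair $(X',(1-t)\Delta')$ is klt, because $X'$ is klt and $(X',\Delta')$ is lc.

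By (A2), let $g\colon V_0\to X'$ extract exactly the divisors in $\mathcal E$. Write
$$K_{V_0}+\Theta=g^*\bigl(K_{X'}+(1-t)\Delta'\bigr)\equiv_Z t\,g^*K_{X'}.$$
Then $\Theta\ge0$, the pair $(V_0,\Theta)$ is klt, and $-(K_{V_0}+\Theta)$ is nef and big over $Z$. So $V_0$ is of Fano type over $Z$.

**The MMP.** Every prime divisor on $V_0$ is a divisor on $W$, so $W\dashrightarrow V_0$ is a birational contraction. Let $\Delta_0$ be the pushforward of $\Delta_W$. Then $K_{V_0}+\Delta_0$ is pseudo-effective. By (A3), a $(K_{V_0}+\Delta_0)$-MMP over $Z$ ends with a model $V$ satisfying (a).

**Proof of (b).** By the definition of $\mathcal E$,
$$K_{V_0}+\Delta_0=g^*(K_{X'}+\Delta')-G\equiv_Z-G, \tag{3.1}$$
where $G\ge0$ and the components of $G$ are exactly the members of $\mathcal E$. No component of $G$ dominates $Z$. Otherwise the pseudo-effective divisor $K_{V_0}+\Delta_0$ would be negative on general complete intersection curves in general fibres of $V_0\to Z$.

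Let $Z^\circ$ be the complement of the image of $\operatorname{Supp}G$ in $Z$. Since $X'$ is $\mathbb Q$-factorial, the exceptional locus of $g$ is $\operatorname{Supp}G$. So $g$ is an isomorphism over $Z^\circ$. By (3.1), $K_{V_0}+\Delta_0$ is numerically trivial on the fibres over $Z^\circ$, so the MMP is also an isomorphism over $Z^\circ$.

**Proof of (c).** The MMP does not decrease log discrepancies, and $G\ge0$. Hence, for every prime divisor $E$ on $W$,
$$a(E,V,\Delta_V)\ \ge\ a(E,V_0,\Delta_0)\ \ge\ a(E,X',\Delta').$$
If $E\in\mathcal E$, the middle term equals $a(E,W,\Delta_W)$. If $E\notin\mathcal E$, the last term is at least $a(E,W,\Delta_W)$. In both cases $a(E,V,\Delta_V)\ge a(E,W,\Delta_W)$.

This says that
$$R=\alpha^*(K_W+\Delta_W)-\beta^*(K_V+\Delta_V)$$
satisfies $\alpha_*R\ge0$. A curve contracted by $\alpha$ maps to a point of $Z$, so $-R$ is $\alpha$-nef by (a). The negativity lemma gives $R\ge0$. ∎

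## 4. The inductive step

**Proposition 3.** *Assume that statement (1) of Theorem 1 holds for all lc pairs of dimension less than $d$ with pseudo-effective log canonical divisor. Let $(X,\Delta)$ be a log smooth lc pair of dimension $d$ such that $K_X+\Delta$ is pseudo-effective and $K_X$ is not. Then $K_X+\Delta$ is $\mathbb R$-effective.*

*Proof.* **Step 1: a Mori fibre space.** The divisors $\Gamma$ with $0\le\Gamma\le\Delta$ and $K_X+\Gamma$ pseudo-effective form a compact set. We may replace $\Delta$ by a member of this set with the least sum of coefficients. Then $\Delta\neq0$, because $K_X$ is not pseudo-effective.

Let $b$ be the largest coefficient of $\Delta$. Write $\Delta=B+bS$, where $S$ is the sum of the components of coefficient $b$. For $0\le c<b$, the pair $(X,B+cS)$ is klt, and $K_X+B+cS$ is not pseudo-effective by minimality.

Let $I$ be the finite set of coefficients of $B$. Choose $0<c<b$ so that the interval $[c,b)$ contains

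(i) none of the thresholds in (B1), and

(ii) no number $u$ that occurs as a coefficient in an lc pair $(F,\Phi)$ with $\dim F\le d$, $K_F+\Phi\equiv0$ and all coefficients in $I\cup\{u\}$.

This is possible because both sets of numbers satisfy the ascending chain condition. For (ii), a strictly increasing sequence $u_1,u_2,\dots$ would contradict (B2) for the set $I\cup\{u_1,u_2,\dots\}$.

By (A1), a $(K_X+B+cS)$-MMP $X\dashrightarrow X'$ ends with a Mori fibre space $f\colon X'\to Z$. Denote pushforwards to $X'$ by primes. The pair $(X',B'+cS')$ is $\mathbb Q$-factorial klt, and $-(K_{X'}+B'+cS')$ is $f$-ample.

Since $\rho(X'/Z)=1$ and $\dim Z<d$, every pseudo-effective divisor on $X'$ is $f$-nef. This applies to $K_{X'}+B'+bS'$. Hence $S'$ is $f$-ample, and
$$K_{X'}+B'+uS'\equiv_Z0\qquad\text{for some }u\in(c,b].$$
We have $\operatorname{lct}(X',B';S')\ge c$, so by (i) this threshold is at least $b$. Thus $(X',\Delta')$ is lc.

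Restrict $(X',B'+uS')$ to a general fibre of $f$. The coefficient $u$ occurs there because $S'$ is $f$-ample, so (ii) gives $u=b$. Therefore $K_{X'}+\Delta'\equiv_Z0$, and $-K_{X'}\equiv_ZB'+bS'$ is $f$-ample.

**Step 2: the correction.** Take a log resolution $p\colon W\to X$ of $(X,\Delta)$ such that the induced map $q\colon W\to X'$ is a morphism. Let $\Delta_W$ be the positive part of $p^*(K_X+\Delta)-K_W$. Then $(W,\Delta_W)$ is lc, and it is klt if $b<1$. Moreover $K_W+\Delta_W$ is pseudo-effective, $p_*\Delta_W=\Delta$, and $q_*\Delta_W=\Delta'$.

Let $(V,\Delta_V)$ be given by Proposition 2. The divisor $K_V+\Delta_V$ is pseudo-effective, being the pushforward of $K_W+\Delta_W$. By (c), the pair $(V,\Delta_V)$ is lc, and it is klt if $b<1$. Also by (c),
$$K_X+\Delta\ \ge\ p_*\alpha_*\beta^*(K_V+\Delta_V).$$
So it suffices to prove that $K_V+\Delta_V$ is $\mathbb R$-effective.

By (a), there is a contraction $h\colon V\to Y$ over $Z$ with $K_V+\Delta_V\sim_{\mathbb R}h^*L$, where $L$ is ample over $Z$. By (b), $K_V+\Delta_V$ is numerically trivial on general fibres of $V\to Z$. Hence $Y\to Z$ is birational, and $\dim Y<d$. By (E), $L$ is pseudo-effective.

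**Step 3: descent.** If $b<1$, then (C) gives $K_V+\Delta_V\sim_{\mathbb R}h^*(K_Y+\Delta_Y)$ with $(Y,\Delta_Y)$ klt. The divisor $K_Y+\Delta_Y$ is pseudo-effective by (E), hence $\mathbb R$-effective by the assumption in lower dimensions. So $K_V+\Delta_V$ is $\mathbb R$-effective.

If $b=1$, choose a component of the $f$-ample divisor $S'$ that dominates $Z$. By (b), its transform on $V$ is a component of $\Delta_V$ of coefficient $1$ that dominates $Y$. Let $T$ be its normalisation and $h_T\colon T\to Y$ the induced surjection. By (D), $h_T^*L\sim_{\mathbb R}K_T+\Delta_T$ with $(T,\Delta_T)$ lc of dimension $d-1$. This divisor is pseudo-effective by (E), hence $\mathbb R$-effective by assumption. By (E) again, $L$ is $\mathbb R$-effective, and so is $K_V+\Delta_V$. ∎

## 5. Proof of Theorem 1

**Proof of (1).** The hypothesis holds in every dimension $d\le n$. Indeed, let $X$ be smooth of dimension $d$ with $K_X$ pseudo-effective, and let $A$ be an abelian variety of dimension $n-d$. Then $K_{X\times A}$ is pseudo-effective, so
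$$H^0(X,mK_X)=H^0(X\times A,mK_{X\times A})\neq0\quad\text{for some }m>0.$$

Now argue by induction on $d=\dim X$, the case $d=0$ being trivial. Replace $X$ by a log resolution, and $\Delta$ by its strict transform plus the reduced exceptional divisor. This preserves pseudo-effectivity of $K_X+\Delta$, and $\mathbb R$-effectivity pushes forward to the original pair.

If $K_X$ is pseudo-effective, then it is $\mathbb R$-effective by hypothesis, and so is $K_X+\Delta$. Otherwise apply Proposition 3. ∎

**Proof of (2).** As in [Ha], this follows from (1) by Birkar's earlier work. We use the following statement.

> [Bi11, Theorem 1.4]. Suppose that for every $\mathbb Q$-factorial dlt pair $(X,\Delta)$ of dimension $d$, projective over a normal quasi-projective variety $Z$ and with $K_X+\Delta$ pseudo-effective over $Z$, there is $M\ge0$ with $K_X+\Delta\equiv_ZM$. Then every lc pair of dimension $d$ that is projective and pseudo-effective over such a base has a log minimal model over it.

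It remains to deduce this relative hypothesis from (1) for $d\le n$. The argument is standard; compare [BCHM, Lemma 3.2.1].

By Stein factorisation, assume that $X\to Z$ is a contraction. Its geometric generic fibre is a projective lc pair of dimension at most $n$ with pseudo-effective log canonical divisor. Its ground field $\overline{\mathbb C(Z)}$ is abstractly isomorphic to $\mathbb C$, so this divisor is $\mathbb R$-effective by (1).

The resulting $\mathbb R$-linear equivalence is defined over a finite extension of $\mathbb C(Z)$. Pushing it forward shows that $K_X+\Delta$ is $\mathbb R$-effective on the generic fibre. Thus $K_X+\Delta\sim_{\mathbb R}M_0$, where no component of $M_0$ with negative coefficient dominates $Z$. Adding the pullback of a suitable effective Cartier divisor on $Z$ gives the required $M\ge0$. ∎

**Remark.** The canonical divisor of a smooth uniruled variety is not pseudo-effective. So Theorem 1(1) and Proposition 3 also reprove [LM, Theorem 1.1]: non-vanishing for smooth varieties of dimension $n-1$ implies non-vanishing for uniruled lc pairs of dimension $n$.
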